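\documentclass[letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Ob}{\overline{\mathcal O}}

\title[A Mergelyan type theorem for products]{A short proof of a Mergelyan type theorem for products of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Falc\'o, Gauthier, Manolaki and Nestoridis that the equality $\Ob=A_D$ passes from compact sets $K_1\subset\C$ and $K_2\subset\C^m$ to their product. Vitushkin's approximation scheme is replaced by interpolation at four points and the partial fraction expansion of $1/(1-t^3)$.
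\end{abstract}

\maketitle

\section{Introduction}

On planar compact sets, the problem of uniform holomorphic approximation was settled by Runge, Mergelyan and Vitushkin \cite{Gamelin}. No comparable theory exists in higher dimensions \cite{FFW}, and Cartesian products are among the few sets to which the planar results can be transferred. This note is about how to carry out the transfer.

For a compact set $K\subset\C^d$, let $\Ob(K)$ consist of the uniform limits on $K$ of functions holomorphic near $K$. Such limits are continuous, and they are holomorphic along every analytic disc in $K$. Falc\'o, Gauthier, Manolaki and Nestoridis \cite{FGMN} introduced the algebra $A_D(K)$ of functions with these two properties. Their main result \cite[Theorem 4.6]{FGMN} says that if $\Ob=A_D$ on $K_1\subset\C$ and on $K_2\subset\C^m$, then $\Ob=A_D$ on $K_1\times K_2$. (They also prove a theorem on graphs, by a brief independent argument to which we have nothing to add.)

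The proof in \cite{FGMN} is a reduction to a theorem of Gamelin and Garnett on functions with values in a Banach space \cite[Theorem 6.1]{GG}, and that theorem carries the difficulty. It is closely tied to the work of Eifler on slice products \cite{Eifler} and to the approximation property of planar uniform algebras; see \cite{Bierstedt,GamelinPlane}. The proofs known to us that cover arbitrary planar compact sets rely on Vitushkin's scheme. One extends the function to the plane and splits it by means of a smooth partition of unity and localization operators. One then estimates the pieces, checks that they remain in the class under consideration, matches two Laurent coefficients of each piece subject to a norm bound, and sums the errors. The proof below needs none of these constructions, and it involves neither analytic capacity nor vector-valued holomorphic functions. Beyond elementary function theory, it uses only the Hahn--Banach and Riesz representation theorems, Fubini's theorem and dominated convergence.

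In Section \ref{sec:algebra} we recall the definition of $A_D(K)$ and look at the sections of its elements on a product.

Section \ref{sec:main} contains the proof. We pair an annihilating measure with an approximate identity which is a rational function with three simple poles. The function to be approximated is interpolated at these poles, and at one more point, by a sum of at most four products. When the poles are translated over the plane, the contributions of the interpolants cancel exactly, and what remains is bounded in terms of the modulus of continuity.

The statements we prove are known, and so are the separate ingredients. Lemma \ref{lem:interp} is Gaussian elimination with pivoting, in the form used for cross approximation in numerical analysis \cite{Bebendorf}. Lemma \ref{lem:quot} is the standard difference quotient argument for annihilating measures, which goes back to Bishop; see \cite[Chapter II]{Gamelin}. The usefulness of cubic decay at infinity is an insight of Mergelyan and Vitushkin. Our contribution is the averaging argument in the proof of Proposition \ref{prop:dense}, which we have not found in the literature.

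In Section \ref{sec:appl} we deduce approximation by rational functions with prescribed poles, and we recover the vector-valued theorem on which \cite{FGMN} relies.

\section{The algebra $A_D(K)$ on products}
\label{sec:algebra}

All compact sets are assumed to be nonempty, and $\|\cdot\|$ denotes the supremum norm of a function or the total variation of a measure. For a compact set $K\subset\C^d$ we write $\mathcal O(K)$ for the functions holomorphic on some neighbourhood of $K$, so that $\Ob(K)$ is the closure of their restrictions in $C(K)$.

\begin{defn}[{\cite[Definition 3.3]{FGMN}}]
The algebra $A_D(K)$ consists of those $f\in C(K)$ for which $f\circ\phi$ is holomorphic whenever $\phi$ is an injective holomorphic mapping of an open disc $D\subset\C$ into $\C^d$ with $\phi(D)\subset K$.
\end{defn}

Compositions and uniform limits of holomorphic mappings are holomorphic, so
\begin{equation}\label{eq:easy}
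\Ob(K)\subset A_D(K).
\end{equation}
We need only one more fact about this algebra.

\begin{lem}\label{lem:sections}
Let $K_1\subset\C$ and $K_2\subset\C^m$ be compact and let $f\in A_D(K_1\times K_2)$. Then $f(\cdot,w)\in A_D(K_1)$ for every $w\in K_2$, and $f(z,\cdot)\in A_D(K_2)$ for every $z\in K_1$.
\end{lem}

\begin{proof}
If $\phi:D\to K_1$ and $\psi:D\to K_2$ are injective and holomorphic, then so are the mappings $t\mapsto(\phi(t),w)$ and $t\mapsto(z,\psi(t))$ of $D$ into $K_1\times K_2$.
\end{proof}

\section{A Mergelyan type theorem}
\label{sec:main}

We shall show that a function whose sections can be approximated can itself be approximated. Fix a compact set $K\subset\C$, a compact metric space $Y$ and a linear subspace $W$ of $C(Y)$. The case to keep in mind is $K=K_1$, $Y=K_2$ and $W=\Ob(K_2)$. Consider the linear spaces
\begin{align*}
S&=\{f\in C(K\times Y): f(\cdot,w)\in\Ob(K)\text{ and }f(z,\cdot)\in W\text{ for all }z\in K,\ w\in Y\},\\
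T&=\operatorname{span}\{u(z)v(w): u\in\Ob(K),\ v\in W\}.
\end{align*}
Clearly $T\subset S$. Functions on $K\times Y$ are extended by zero to $\C\times Y$. For $f\in C(K\times Y)$ and $s\ge0$ we put
\[
\omega_f(s)=\sup\{|f(z,w)-f(z',w)|: z,z'\in K,\ |z-z'|\le s,\ w\in Y\}.
\]
This function is bounded and nondecreasing, and it tends to $0$ as $s\to0$ by uniform continuity. Area measure on $\C$ is denoted by $\lambda$.

We begin with three short lemmas.

\begin{lem}\label{lem:interp}
Let $f\in S$ and let $E\subset K$ have $n$ points. Then $f=p+g$, where $p\in T$, $g=0$ on $E\times Y$ and $\omega_g\le2^n\omega_f$.
\end{lem}

\begin{proof}
For $n=0$ take $p=0$. Suppose that $f=p+g$ is such a decomposition for $E$, so that $g\in S$, and let us add a point $a\in K$ to $E$. If $g(a,\cdot)\equiv0$, no change is needed. Otherwise choose $b\in Y$ where $|g(a,\cdot)|$ is largest, and set
\[
v(w)=\frac{g(a,w)}{g(a,b)},\qquad \tilde g(z,w)=g(z,w)-g(z,b)v(w).
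\]
Since $g(\cdot,b)\in\Ob(K)$ and $v\in W$, we have $f-\tilde g\in T$. The function $\tilde g$ vanishes for $z=a$ and for $z\in E$. Finally, $\omega_{\tilde g}\le2\omega_g$ because $|v|\le1$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $\mu$ be a complex Borel measure on $K\times Y$ which annihilates $T$, and let $a\in\C$ be a point at which
\[
N(a):=\int\frac{d|\mu|(z,w)}{|a-z|}
\]
is finite. Then, for every $p\in T$,
\[
\int\frac{p(z,w)-p(a,w)}{a-z}\,d\mu(z,w)=0.
\]
\end{lem}

\begin{proof}
We may assume that $p(z,w)=u(z)v(w)$ with $u\in\Ob(K)$ and $v\in W$. If $a\notin K$, then $p(a,w)=0$ and the integrand belongs to $T$. Let $a\in K$, and note that $|\mu|(\{a\}\times Y)=0$ since $N(a)<\infty$. If $u\in\mathcal O(K)$, then $(u(z)-u(a))/(a-z)$ extends across $a$ to an element of $\mathcal O(K)$, so the integral is zero. As a function of $u\in C(K)$, the integral is linear and bounded in modulus by $2N(a)\|v\|\|u\|$. Hence it is zero for all $u\in\Ob(K)$.
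\end{proof}

\begin{lem}\label{lem:kernel}
For $\delta>0$ let
\[
k(t)=\frac1{\pi(1-t^3)},\qquad k_\delta(t)=\frac1{\delta^2}\,k\Big(\frac t\delta\Big).
\]
Then $k_\delta\in L^1(\lambda)$, $\int k_\delta\,d\lambda=1$ and
\begin{equation}\label{eq:fractions}
k_\delta(z-\zeta)=\frac1{3\pi\delta}\sum_{\rho^3=1}\frac{\rho}{\zeta+\delta\rho-z}.
\end{equation}
\end{lem}

\begin{proof}
The function $k$ is integrable because its poles are simple and it is $O(|t|^{-3})$ at infinity. By the geometric series, its mean value on the circle $|t|=r$ is $1/\pi$ for $r<1$ and $0$ for $r>1$. Thus $\int k_\delta\,d\lambda=\int k\,d\lambda=1$. To obtain \eqref{eq:fractions}, put $t=(z-\zeta)/\delta$ in the identity $3/(1-t^3)=\sum_{\rho^3=1}\rho/(\rho-t)$.
\end{proof}

\begin{prop}\label{prop:dense}
Every $f\in S$ is a uniform limit on $K\times Y$ of functions in $T$.
\end{prop}

\begin{proof}
By the Hahn--Banach and Riesz representation theorems, it is enough to prove that $\int f\,d\mu=0$ for every complex Borel measure $\mu$ on $K\times Y$ which annihilates $T$.

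For every disc $B$ and every $z\in\C$ we have $\int_B|a-z|^{-1}d\lambda(a)\le2\pi+\lambda(B)$. By Fubini's theorem, the function $N$ of Lemma \ref{lem:quot} is therefore locally integrable, and in particular finite almost everywhere. The function
\[
F(a)=\int\frac{f(a,w)}{a-z}\,d\mu(z,w),
\]
defined wherever $N(a)<\infty$, is measurable, vanishes off $K$ and satisfies $|F|\le\|f\|N$. Hence $F\in L^1(\lambda)$.

Let $\delta>0$. For almost every $\zeta\in\C$, the function $N$ is finite at the three points $\zeta+\delta\rho$, $\rho^3=1$. Fix such a $\zeta$, and let $\zeta^*$ be a point of $K$ nearest to it. Write $f=p+g$ as in Lemma \ref{lem:interp}, where $E$ consists of $\zeta^*$ and those of the three points which lie in $K$. For $z\in K$ we have $|z-\zeta^*|\le|z-\zeta|+|\zeta-\zeta^*|\le2|z-\zeta|$, so
\begin{equation}\label{eq:remainder}
|g(z,w)|=|g(z,w)-g(\zeta^*,w)|\le16\,\omega_f(2|z-\zeta|)\qquad\text{on }K\times Y.
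\end{equation}
At each of the three points $a=\zeta+\delta\rho$ we have $p(a,\cdot)=f(a,\cdot)$, both sides being zero if $a\notin K$. Lemma \ref{lem:quot} thus gives
\[
\int\frac{p(z,w)}{a-z}\,d\mu(z,w)=F(a),
\]
and by \eqref{eq:fractions},
\[
\int k_\delta(z-\zeta)\,p(z,w)\,d\mu(z,w)=\frac1{3\pi\delta}\sum_{\rho^3=1}\rho\,F(\zeta+\delta\rho).
\]
Since $f-p=g$, it follows from \eqref{eq:remainder} that
\begin{multline}\label{eq:key}
\Big|\int k_\delta(z-\zeta)\,f(z,w)\,d\mu(z,w)-\frac1{3\pi\delta}\sum_{\rho^3=1}\rho\,F(\zeta+\delta\rho)\Big|\\
\le16\int|k_\delta(z-\zeta)|\,\omega_f(2|z-\zeta|)\,d|\mu|(z,w).
\end{multline}

This inequality holds for almost every $\zeta$. It no longer contains $\zeta^*$, $p$ or $g$, so their dependence on $\zeta$ raises no question of measurability. We now integrate with respect to $d\lambda(\zeta)$. Fubini's theorem applies to both integrals in \eqref{eq:key}, because $k_\delta\in L^1(\lambda)$ while $f$ and $\omega_f$ are bounded. The first term inside the modulus has integral $\int f\,d\mu$, by Lemma \ref{lem:kernel}. The second has integral zero, since the three translates of $F$ have the same integral and the cube roots of unity add up to zero. Substituting $\zeta=z-\delta t$ on the right, we obtain
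\[
\Big|\int f\,d\mu\Big|\le16\,\|\mu\|\int_\C|k(t)|\,\omega_f(2\delta|t|)\,d\lambda(t).
\]
By dominated convergence, the right side tends to $0$ as $\delta\to0$.
\end{proof}

\begin{rem}
The sum in \eqref{eq:key} is a constant multiple of a familiar three-point discretization of $\partial F/\partial\bar\zeta$, which occurs for instance in \cite[Lemma 1]{DS}. Two points would not do, since a nonzero combination of two Cauchy kernels decays no faster than $|t|^{-2}$ and is not integrable.
\end{rem}

The product theorem now follows.

\begin{thm}[{\cite[Theorem 4.6]{FGMN}}]\label{thm:main}
Suppose that the compact sets $K_1\subset\C$ and $K_2\subset\C^m$ satisfy $\Ob(K_i)=A_D(K_i)$ for $i=1,2$. Then
\[
\Ob(K_1\times K_2)=A_D(K_1\times K_2).
\]
\end{thm}

\begin{proof}
Take $K=K_1$, $Y=K_2$ and $W=\Ob(K_2)$. Lemma \ref{lem:sections} and the hypothesis give $A_D(K_1\times K_2)\subset S$. If $u\in\mathcal O(K_1)$ and $v\in\mathcal O(K_2)$, then $u(z)v(w)$ is holomorphic near $K_1\times K_2$. Taking uniform limits and sums, we see that $T\subset\Ob(K_1\times K_2)$. Proposition \ref{prop:dense} now yields $A_D(K_1\times K_2)\subset\Ob(K_1\times K_2)$. The opposite inclusion is \eqref{eq:easy}.
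\end{proof}

\section{Applications}
\label{sec:appl}

The approximants in Proposition \ref{prop:dense} already have separated variables. Consequently, \cite[Corollary 4.7]{FGMN} can be obtained from the classical theorem of Runge, without first extending that theorem to products.

\begin{cor}
For $i=1,\dots,d$, let $K_i\subset\C$ be a compact set with $\Ob(K_i)=A_D(K_i)$, and let $L_i$ be a subset of $(\C\cup\{\infty\})\setminus K_i$ meeting each of its components. Then the finite sums of products $r_1(z_1)\cdots r_d(z_d)$, where $r_i$ is rational with poles in $L_i$, are dense in $A_D(K_1\times\dots\times K_d)$.
\end{cor}

\begin{proof}
Runge's theorem states that the rational functions with poles in $L_i$ are dense in $\Ob(K_i)$, which settles the case $d=1$. For $d>1$ take $K=K_1$, $Y=K_2\times\dots\times K_d$ and $W=A_D(Y)$. By Lemma \ref{lem:sections} and Proposition \ref{prop:dense}, every element of $A_D(K\times Y)$ is a uniform limit of finite sums of products $u(z_1)v(z_2,\dots,z_d)$ with $u\in\Ob(K_1)$ and $v\in A_D(Y)$. Approximate each $u$ by Runge's theorem and each $v$ by induction.
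\end{proof}

Finally, we recover the nontrivial implication in the theorem of Gamelin and Garnett, as it is quoted in \cite[Theorem 4.1]{FGMN}.

\begin{cor}[\cite{GG}]
Let $K\subset\C$ be compact, let $X$ be a complex Banach space, and let $h:K\to X$ be a continuous function with $\ell\circ h\in\Ob(K)$ for every $\ell\in X^*$. Then $h$ is a uniform limit on $K$ of finite sums $\sum_ju_j(z)x_j$ with $u_j\in\mathcal O(K)$ and $x_j\in X$.
\end{cor}

\begin{proof}
By the Hahn--Banach theorem we may replace $X$ by the closed span of $h(K)$, which is separable. The closed unit ball $Y$ of $X^*$ is then compact and metrizable in the weak-star topology, and evaluation identifies $X$ isometrically with a subspace $W$ of $C(Y)$. The function $f(z,\ell)=\ell(h(z))$ is continuous on $K\times Y$ and belongs to $S$. Proposition \ref{prop:dense} gives approximating sums with $u_j\in\Ob(K)$, and each $u_j$ can be approximated in turn by elements of $\mathcal O(K)$.
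\end{proof}

\end{document}
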